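\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{firstapp}{First Application}
\newtheorem*{secondapp}{Second Application}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\0{\mathbf{0}}
\def\1{\mathbf{1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Weyl}{\mathbb{W}}
\newcommand{\Simp}{\mathbb{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Multiple deletion-restriction and the homology of lattices with functor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

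\begin{document}
\maketitle

\begin{abstract}
We extend the deletion-restriction sequence of Everitt and Turner to any set of atoms in any finite lattice. For an arrangement lattice we obtain a small complex computing the homology with coefficients in an arbitrary functor of the natural sheaf, and we determine the Schur functors, in characteristic zero, for which this homology depends only on the lattice. We also extend Lusztig's vanishing theorem to all Weyl functors, under an explicit bound on the size of the field.
\end{abstract}

\section*{Introduction}

Our subject is the homology of a finite lattice $L$ with coefficients in a sheaf. When $L$ is graded atomic, Everitt and Turner \cite{ET1} relate it, by a long exact sequence, to the homology of the deletion $L_a$ and the restriction $L^a$ at an atom $a$. They use this to compute the homology of the lattice of a hyperplane arrangement with coefficients in the natural sheaf $F$, whose value at a subspace is that subspace. Their sequel \cite{ET2} does the same for the exterior powers $\Lambda^jF$. For the arrangement of all hyperplanes over a finite field these results go back to Lusztig \cite{Lu} and Dupont \cite{Du}; see also \cite{MZ}. Liu \cite{Liu} has recently treated a sheaf of a different kind, built from Orlik--Solomon algebras.

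We begin by deleting and restricting at many atoms at once. Let $A$ be the set of atoms of $L$ and write $x_S$ for the join of $S\subseteq A$. For $D\subseteq A$ and $x\in L$ put
$$L_D^x=\{x\vee x_S: S\subseteq A\setminus D\}.$$
A total order on $A$ determines a broken circuit complex $BC(L)$; the definition, recalled in \S\ref{s:bc}, makes sense for any finite lattice.

\begin{maintheorem}
Let $L$ be a finite lattice, $G$ a sheaf on $L$ and $D$ any set of atoms. Order the atoms so that those in $D$ come last. Then there is a spectral sequence
$$E^1_{p,i}=\bigoplus_{I\in BC(L),\ I\subseteq D,\ |I|=p}\redH_i(L_D^{x_I}\setminus x_I;G)\ \Longrightarrow\ \redH_{p+i}(L\setminus\0;G).$$
If $L$ is geometric there is a second spectral sequence with the same limit, whose first page is the sum of the homologies of Boolean lattices $L_B$, one for each facet $B$ of $BC(L)$.
\end{maintheorem}

The main theorem of \cite{ET1} is the case where $L$ is graded atomic and $|D|=1$. The second spectral sequence is the outcome of running deletion-restriction until no dependent atoms remain. Both proofs are elementary, and most of the paper is spent on two applications.

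In the first, the arrangement is arbitrary and so is the functor applied to $F$. We may even let it depend on the quotient sheaf $V/F$.

\begin{firstapp}
Let $L$ be the lattice of an essential arrangement in a space $V$ of dimension $r$, with characteristic polynomial $\chi$. Let $T$ be any functor from pairs of vector spaces to modules, with cross effects $T_{j,m}$. Then $\redH_{*-1}(L\setminus\0;T(F,V/F))$ is the homology of a complex $K_*$ with
$$K_{r-j}=\bigoplus_m T_{j,m}^{\oplus c_{j,m}},\qquad\text{where}\quad\sum_{j,m} c_{j,m}u^jv^m=(-1-v)^r\chi\Bigl(\frac{1-u}{1+v}\Bigr).$$
\end{firstapp}

The functor $\Lambda^j$ has just one non-zero cross effect, and this accounts for the calculations of \cite{ET1,ET2}. More generally we compute the homology with coefficients in $\Lambda^jF\otimes T'(V/F)$ for every functor $T'$, and find exactly which degrees can carry homology for a given functor of $F$. We also show where formulas in terms of the lattice must stop. In characteristic zero, the Betti numbers for the product of Schur functors $\Sch_\lambda F\otimes\Sch_\mu(V/F)$ are determined by $L$ if and only if $\lambda$ has at most one column.

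The second application returns to Lusztig's arrangement, where much more can be computed.

\begin{secondapp}
Let $L$ be the lattice of all subspaces of $\mathbb{F}_q^r$, and let $\Weyl_\lambda$ be the Weyl functor of a partition $\lambda$ of $d\geq1$ with $\ell\leq r$ parts. If $q>(r-\ell)(d-1)$, then $\redH_i(L\setminus\0;\Weyl_\lambda F)$ is zero for $i\neq r-\ell-1$, and
$$\dim\redH_{r-\ell-1}(L\setminus\0;\Weyl_\lambda F)=\sum_{j=\ell}^r(-1)^{j-\ell}q^{\binom{r-j}{2}}\binom{r}{j}_{\!q}\dim\Weyl_\lambda(\mathbb{F}_q^j).$$
\end{secondapp}

Lusztig's theorem \cite[Theorem 1.12]{Lu} is the case $d=1$, where the condition on $q$ is empty. For every $q$ there are examples with $q=(r-\ell)(d-1)$ in which the vanishing fails. The proof combines the Main Theorem with results in functor cohomology of Franjou, Friedlander, Scorichenko and Suslin \cite{FFSS} and of Cha{\l}upnik \cite{Ch}.

The combinatorics behind the Main Theorem is classical \cite{Bj,BZ}. It has been used before to shrink chain complexes: for the chromatic homology of graphs there is a broken circuit model \cite{CS} and a spanning tree model \cite{BCDP}, and our second spectral sequence is in the same spirit.

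Section \ref{s:lattices} contains what we need about broken circuits, and Section \ref{s:homology} describes simplicial models for sheaf homology. The Main Theorem is proved in Section \ref{s:dr} (Theorems \ref{t:multi} and \ref{t:boolean}). Section \ref{s:arr} gives the first application (Theorem \ref{t:functor}) and settles the dependence on the lattice (Theorem \ref{t:comb}). It ends by answering a question of \cite[\S4.4]{ET1} about the reduced broken circuit complex. The second application is Theorem \ref{t:weyl} in Section \ref{s:lusztig}.

\section{Lattices}\label{s:lattices}

In \S\ref{s:bc} we define the broken circuit complex of a finite lattice, following \cite{BZ}. In \S\ref{s:geom} we partition it into intervals when the lattice is geometric. A general reference is \cite{Bj}.

\subsection{Broken circuits}\label{s:bc}

Let $L$ be a finite lattice with minimum $\0$, maximum $\1$ and a totally ordered set of atoms $A$. We use the words \emph{precedes}, \emph{follows} and \emph{first} for this order, and keep $\leq$ for the order of $L$. For $y\neq\0$ let $m(y)$ be the first atom below $y$. The simplicial complex $BC=BC(L)$ consists of those $S\subseteq A$ such that $m(x_{S'})\in S'$ for all non-empty $S'\subseteq S$. All our simplicial complexes contain the empty face.

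\begin{lemma}\label{l:cone}
If $S\in BC$ and $x_S\leq y\neq\0$, then $S\cup\{m(y)\}\in BC$.
\end{lemma}

\begin{proof}
A subset $S'$ containing $m(y)$ has $m(y)\leq x_{S'}\leq y$, so $m(x_{S'})=m(y)$.
\end{proof}

\subsection{Geometric lattices}\label{s:geom}

Now let $L$ be geometric of rank $r$. Then $BC$ is the usual broken circuit complex (the order is reversed in \cite{ET1}). Removing the first element of a face lowers its join, so $\rk x_S=|S|$ for $S\in BC$. By the Whitney--Rota theorem the number of faces with join $x$ is $(-1)^{\rk x}\mu(\0,x)$. Hence the characteristic polynomial is
\begin{equation}\label{e:whitney}
\chi(t)=\sum_{x\in L}\mu(\0,x)t^{r-\rk x}=\sum_{S\in BC}(-1)^{|S|}t^{r-|S|}.
\end{equation}
For $S\subseteq A$ and $a\in A$, let $z_a(S)$ be the join of all atoms preceding $a$ and all elements of $S$ following $a$. Put
$$\gamma S=\{a\in A:a\not\leq z_a(S)\},\qquad \pi S=S\setminus\gamma S.$$
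The next lemma is the standard decomposition by internal activity. We include a proof because we need it in this particular form.

\begin{lemma}\label{l:intervals}
\begin{enumerate}
\item If $S'\subseteq S$ then $\pi S'\subseteq\pi S$.
\item The facets of $BC$ have $r$ elements, and the non-empty fibres of $\pi$ on $BC$ are the intervals $[\pi B,B]=\{S:\pi B\subseteq S\subseteq B\}$ with $B$ a facet.
\item If $h_p$ is the number of facets with $|\pi B|=p$, then $\chi(t)=\sum_p(-1)^ph_p(t-1)^{r-p}$. Thus $h_{r-j}=(-1)^{r-j}\chi^{(j)}(1)/j!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $z_a(S')\leq z_a(S)$. For part 2, let $c\in\gamma S\setminus S$. If an atom $b$ precedes $c$ and $z\leq z_c(S)$, then
\begin{equation}\label{e:exchange}
b\leq z\vee c\quad\text{implies}\quad b\leq z,
\end{equation}
since otherwise the exchange property gives $c\leq z\vee b\leq z_c(S)$. Taking $z=z_b(S)$ shows that $\gamma S$ and $\gamma(S\cup c)$ contain the same atoms preceding $c$. For the remaining atoms $z_b(S\cup c)=z_b(S)$. So $\gamma(S\cup c)=\gamma S$. Taking $z=x_{S'}$ for $S'\subseteq S$ in (\ref{e:exchange}) shows that $S\cup c\in BC$ if $S\in BC$.

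Whether $c$ lies in $\gamma S$ does not depend on whether it lies in $S$. It follows that, for $S\in BC$, the set $B=S\cup\gamma S$ is a face and that $\gamma$ and $\pi$ are constant on $[\pi S,B]$. Conversely $\pi S'=\pi S$ gives $\gamma S'=\gamma\pi S'=\gamma S$, so $S'$ is in this interval. Each atom either lies in $\gamma S$ or is below the join of $S$ and the atoms preceding it. By induction each atom is below $x_B$, so $|B|=r$. This proves part 2, and summing (\ref{e:whitney}) over each interval gives part 3.
\end{proof}

For a facet $B$ we write $L_B=\{x_S:\pi B\subseteq S\subseteq B\}$. This is a Boolean lattice with minimum $x_{\pi B}$.

\section{Sheaf homology}\label{s:homology}

In \S\ref{s:reduced} we fix conventions, which are those of \cite[\S2]{ET1}. In \S\ref{s:models} we give a family of complexes that compute the homology.

\subsection{Reduced homology}\label{s:reduced}

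A \emph{sheaf} $G$ on $L$ is a contravariant functor from $L$ to modules over a commutative ring $R$. The homology $H_*(L\setminus\0;G)$ is that of the complex with a summand $G(x_0)$ in degree $n$ for each chain $\0<x_n<\cdots<x_0$. Augmenting by $G(\0)$ in degree $-1$ gives the reduced homology. It is convenient to shift degrees and write
$$\HH_n(L;G)=\redH_{n-1}(L\setminus\0;G).$$
Thus $\HH_0(L;G)$ is the cokernel of $\bigoplus_{x\neq\0}G(x)\ra G(\0)$.

\subsection{Simplicial models}\label{s:models}

Let $\Sigma$ be a finite simplicial complex whose vertices are labelled by elements of $L\setminus\0$, and write $x_S$ for the join of the labels of a face $S$. Put
$$C_n(\Sigma;G)=\bigoplus_{S\in\Sigma,\ |S|=n}G(x_S),$$
with differential given by the structure maps of $G$ and the usual simplicial signs. Call $\Sigma$ \emph{adapted} to $L$ if, for each $y\neq\0$, the complex $\Sigma_{\leq y}=\{S\in\Sigma:x_S\leq y\}$ has zero reduced integral homology. The full simplex on $A$ is adapted, and so is $BC(L)$ by Lemma \ref{l:cone}.

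\begin{proposition}\label{p:adapted}
If $\Sigma$ is adapted to $L$ then $H_nC(\Sigma;G)\cong\HH_n(L;G)$, naturally in $G$. An inclusion of adapted complexes induces an isomorphism in homology.
\end{proposition}

For the full simplex this is the Boolean cover of \cite{Lu,ET2}. In general it is the acyclicity criterion of \cite{BPS} in other language.

\begin{proof}
Both sides are homological $\delta$-functors of $G$ that commute with direct sums. They agree for $n=0$, because each $y\neq\0$ is above the label of some vertex. Let $R_y$ be the sheaf that is constant with value $R$ on $L_{\leq y}$ and zero elsewhere. These sheaves are projective generators, as $\Hom(R_y,G)=G(y)$. For $G=R_y$ the two sides are the reduced homologies, in degree $n-1$, of $\Sigma_{\leq y}$ and of the order complex of $\{x:\0<x\leq y\}$. Both vanish for $n>0$. So both sides are the left derived functors of $\HH_0$. An inclusion induces a morphism of these $\delta$-functors which is the identity for $n=0$, and hence an isomorphism.
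\end{proof}

\section{The deletion-restriction spectral sequences}\label{s:dr}

The two parts of the Main Theorem come from two filtrations of $C_*(BC;G)$. The set $L_D^x$ of the Introduction is closed under joins and has minimum $x$, so it is a lattice. We equip it with the restriction of $G$, and abbreviate $L_D^{\0}$ to $L_D$.

\begin{theorem}[Multiple deletion-restriction]\label{t:multi}
Let $L$ be a finite lattice with a sheaf $G$. Let $D\subseteq A$, and order $A$ so that $D$ comes last. There is a spectral sequence
$$E^1_{p,n}=\bigoplus_{I\in BC,\ I\subseteq D,\ |I|=p}\HH_n(L_D^{x_I};G)\ \Longrightarrow\ \HH_{p+n}(L;G).$$
\end{theorem}

\begin{proof}
Filter $C_*(BC;G)$ by $|S\cap D|$. For a face $I\subseteq D$ let
$$\Sigma^I=\{S\subseteq A\setminus D:S\cup I\in BC\},$$
and label the vertex $b$ by $x_I\vee b$. If $I\neq\varnothing$ then $m(x_I)\in D$, so all atoms below $x_I$ are in $D$. Thus no label equals $x_I$. The $p$-th quotient of the filtration is the sum of the complexes $C_{*-p}(\Sigma^I;G)$ with $|I|=p$. It remains to see that $\Sigma^I$ is adapted to $L_D^{x_I}$. An element $y\neq x_I$ of this lattice is above an atom outside $D$, so $m(y)\notin D$. By Lemma \ref{l:cone}, $\Sigma^I_{\leq y}$ is a cone with apex $m(y)$.
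\end{proof}

\begin{corollary}[Long exact sequence]\label{c:les}
Suppose that the join of any two distinct atoms in $D$ is above an atom outside $D$. Then there is a long exact sequence
$$\cdots\ra\bigoplus_{a\in D}\HH_n(L_D^a;G)\ra\HH_n(L_D;G)\ra\HH_n(L;G)\ra\bigoplus_{a\in D}\HH_{n-1}(L_D^a;G)\ra\cdots$$
Up to sign, the first map is induced by the structure maps $G(a\vee z)\ra G(z)$ for $z\in L_D$. The second is induced by including the full simplex on $A\setminus D$ in the full simplex on $A$.
\end{corollary}

\begin{proof}
No face of $BC$ contains two elements of $D$, so the filtration is a short exact sequence
$$0\ra C_*(\Sigma^\varnothing;G)\ra C_*(BC;G)\ra\bigoplus_{a\in D}C_{*-1}(\Sigma^{\{a\}};G)\ra0.$$
The connecting map is the part of the differential that removes $a$. By Proposition \ref{p:adapted} we may replace $\Sigma^\varnothing\subseteq BC$ by the full simplices.
\end{proof}

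The hypothesis is empty when $D=\{a\}$. If moreover $L$ is atomic, then $L_D=L_a$ and $L_D^a=L^a$. Replacing $G(\0)$ by zero makes the homology of $L\setminus\0$ and $L_a\setminus\0$ unreduced, and we recover the main theorem of \cite{ET1}. The cokernel at the end of that sequence is $\HH_0(L^a;G)$.

\begin{theorem}[Complete deletion-restriction]\label{t:boolean}
Let $L$ be a geometric lattice with a sheaf $G$. Then $C_*(BC;G)$ has a finite filtration, split in each degree, whose $p$-th quotient is the sum of the complexes
$$C^B=\bigoplus_{\pi B\subseteq S\subseteq B}G(x_S)$$
over the facets $B$ with $|\pi B|=p$. Hence there is a spectral sequence
$$E^1_{p,n}=\bigoplus_{|\pi B|=p}\HH_n(L_B;G)\ \Longrightarrow\ \HH_{p+n}(L;G).$$
\end{theorem}

\begin{proof}
By Lemma \ref{l:intervals} part 1, the faces with $|\pi S|\leq p$ span a subcomplex. Also, if $S'\subseteq S$ and $|\pi S'|=|\pi S|$, then $\pi S'=\pi S$. So the quotients split according to the fibres of $\pi$, which are described by part 2. Finally $C^B$ is, up to signs and a shift by $p$, the complex of the full simplex on the atoms of $L_B$.
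\end{proof}

\section{Application to hyperplane arrangements}\label{s:arr}

Let $A$ be a finite set of linear hyperplanes in a space $V$ over a field $k$. Let $L$ be the lattice of their intersections, ordered by reverse inclusion. The natural sheaf is $F(x)=x$, and the quotient sheaf is $(V/F)(x)=V/x$. We assume that $A$ is essential, so that $\dim V=\rk L=r$. This costs nothing in Theorem \ref{t:functor}: if $U=\bigcap_{a\in A}a$ is non-zero, pass to a complement of $U$ and replace $T$ by $T(U\oplus-,-)$.

\subsection{Functor coefficients}

Let $T$ be a covariant functor from pairs of finite dimensional $k$-spaces to $R$-modules. It need not be additive or polynomial. We recall its cross effects \cite{EM}. For finite sets $M,N$, setting one coordinate to zero induces an idempotent on $T(k^M,k^N)$, and these $|M|+|N|$ idempotents commute. Let $T_{M,N}$ be their common kernel. Decomposing under the idempotents gives
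\begin{equation}\label{e:cross}
T(k^M,k^N)=\bigoplus_{M'\subseteq M,\ N'\subseteq N}T_{M',N'}.
\end{equation}
Coordinate inclusions and projections induce the corresponding inclusions and projections of summands. We write $T_{j,m}$ for $T_{M,N}$ when $|M|=j$ and $|N|=m$. For a functor of one variable we write $T_j$.

\begin{theorem}\label{t:functor}
The complex $C_*(BC;T(F,V/F))$ is homotopy equivalent to a complex $K_*$ with $K_{r-j}=\bigoplus_mT_{j,m}^{\oplus c_{j,m}}$, where
$$\sum_{j,m}c_{j,m}u^jv^m=\sum_ph_p(1+v)^p(u+v)^{r-p}=(-1-v)^r\chi\Bigl(\frac{1-u}{1+v}\Bigr).$$
In particular, for a functor of $F$ alone, $K_{r-j}=T_j^{\oplus h_{r-j}}$.
\end{theorem}

\begin{proof}
Fix a facet $B$ and put $P=\pi B$. Equations for the hyperplanes in $B$ identify $V$ with $k^B$. For $S\subseteq B$ we then have $x_S=k^{B\setminus S}$ and $V/x_S=k^S$. Decompose each term of $C^B$ by (\ref{e:cross}). The summand $T_{M,N}$ occurs at those $S$ with
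$$P\cup N\subseteq S\subseteq B\setminus M.$$
A structure map is the identity on the summands common to its source and target, and zero on the others. So $C^B$ is a sum, over pairs $(M,N)$, of complexes of cubes of identity maps. Such a complex is contractible unless the cube is a single point, that is, unless $P\cup N=B\setminus M$. In that case it is $T_{M,N}$ placed in degree $r-|M|$.

To choose such a pair, we put each element of $B\setminus P$ in exactly one of $M$ and $N$, and each element of $P$ either in $N$ or in neither. The sum of $u^{|M|}v^{|N|}$ over these choices is $(1+v)^{|P|}(u+v)^{r-|P|}$.

Each stage of the filtration in Theorem \ref{t:boolean} is the mapping cone of a chain map from a shift of its top quotient to the previous stage. The homotopy type of a cone is unchanged when the source and target are replaced by homotopy equivalent complexes. By induction, $C_*(BC;T(F,V/F))$ is homotopy equivalent to a complex whose underlying graded module is the sum of the surviving $T_{M,N}$. The expression in terms of $\chi$ follows from Lemma \ref{l:intervals} part 3.
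\end{proof}

\begin{corollary}\label{c:exterior}
Let $T'$ be any functor from finite dimensional $k$-spaces to $k$-spaces, and let $G=\Lambda^jF\otimes T'(V/F)$. Then $\redH_i(L\setminus\0;G)=0$ for $i\neq r-j-1$, and
$$\redH_{r-j-1}(L\setminus\0;G)\cong\bigoplus_m(T'_m)^{\oplus c_{j,m}}.$$
\end{corollary}

\begin{proof}
The $j$-th cross effect of $\Lambda^j$ is $k$ and the others vanish, so $K_*$ lies in a single degree.
\end{proof}

Taking $T'$ constant gives the calculation of \cite{ET2}, and for $j=1$ that of \cite{ET1}. For other functors of $F$ the vanishing provided by Theorem \ref{t:functor} is the best possible.

\begin{corollary}\label{c:range}
Let $T$ be a functor of one variable. If $T_j=0$ then $\redH_{r-j-1}(L\setminus\0;TF)=0$. Conversely, let $k$ be infinite, let $T$ take finite dimensional values over a field, and let $T_j\neq0$ with $1\leq j\leq r$. Then this group is non-zero for some essential arrangement of rank $r$.
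\end{corollary}

\begin{proof}
Only the converse needs proof. If $j=r$ take the coordinate arrangement, for which $K_*$ is $T_r$ in degree $0$. Otherwise put $e=r-j$, and take the product of the coordinate arrangement in $k^{j-1}$ with $n$ hyperplanes in general position in $k^{e+1}$. Here $h_p=\binom{n-e-2+p}{p}$ for $p\leq e$, and $h_p=0$ for $p>e$. So $K_{e+1}=0$, and $\dim K_e>\dim K_{e-1}$ for large $n$.
\end{proof}

For instance, a Schur or Weyl functor of a partition of $d$ with $\ell$ parts has $T_j\neq0$ precisely when $\ell\leq j\leq d$. Its reduced homology is therefore confined to the degrees $r-d-1\leq i\leq r-\ell-1$.

\subsection{Dependence on the lattice}

The terms of $K_*$ depend only on $L$ and $T$, but the differential can see the arrangement itself. In this subsection $k$ has characteristic zero.

\begin{theorem}\label{t:comb}
Let $\lambda,\mu$ be partitions. The dimensions of the groups $\redH_i(L\setminus\0;\Sch_\lambda F\otimes\Sch_\mu(V/F))$ are determined by the isomorphism type of $L$, for all essential arrangements over $k$, if and only if $\lambda$ has at most one column.
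\end{theorem}

The proof uses a description of one homology group of $\Sym^2F$. Let $w_1,\ldots,w_n$ be vectors in a $3$-dimensional space $W$. Assume that any two are independent, that any four span $W$, and that $n\geq6$. Let $V\subset k^n$ be the space of linear relations among them, so that $r=n-3$. For $J\subseteq\{1,\ldots,n\}$ put
$$V_J=V\cap k^J,\qquad N_J=W/\langle w_i:i\in J\rangle.$$
The coordinate hyperplanes cut out an essential arrangement of $n$ distinct hyperplanes in $V$, whose intersections are the $V_J$.

\begin{lemma}\label{l:sym}
For this arrangement $\HH_{r-1}(L;\Sym^2F)$ is dual to $V/\sum_JV_J$, the sum being over the dependent triples $J$.
\end{lemma}

\begin{proof}
Let $X(J)$ be the symmetric square of the two-term complex $k^J\ra W$, namely
$$\Sym^2k^J\ra k^J\otimes W\ra\Lambda^2W$$
in degrees $0,1,2$. By the K\"unneth formula its cohomology groups are $\Sym^2V_J$, $V_J\otimes N_J$ and $\Lambda^2N_J$, naturally in $J$. For $Q\subseteq\{1,\ldots,n\}$ with $|Q|\geq3$, form the double complex $\bigoplus_{J\subseteq Q}X(J)$, in which $J$ has degree $|J|$ and the new differential is the signed sum of the inclusions. For this differential it splits into cubes of identity maps, indexed by intervals $[J_0,Q]$, where $J_0$ is the set of coordinates in a monomial. As $|J_0|\leq2$, these cubes are acyclic. We get a spectral sequence
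$$E_1^{p,i}=\bigoplus_{J\subseteq Q,\ |J|=p}H^iX(J)\ \Longrightarrow\ 0.$$

In the row $i=1$ only the dependent triples contribute. In the row $i=2$ only the $J$ with $|J|\leq1$ contribute. Choosing a volume form on $W$ identifies that row with the transpose of $k^Q\ra W$. Hence
$$E_2^{1,2}=V_Q^*,\qquad E_2^{2,1}=0,\qquad E_2^{3,1}=\bigoplus_JV_J\otimes N_J.$$
Since the limit is zero, $d_3$ is an isomorphism from the kernel of $d_2:E_2^{1,2}\ra E_2^{3,1}$ onto $E_2^{4,0}$.

If $Q$ is itself a dependent triple then $E_2^{4,0}=0$, so $d_2$ is injective. Now take $Q=\{1,\ldots,n\}$. Projection onto the subsets of a dependent triple $J$ is a map of double complexes. So the $J$-component of $d_2$ is the restriction $V^*\ra V_J^*$ followed by an injection. Therefore $E_2^{4,0}$ is the annihilator of $\sum_JV_J$. Finally, passing to complements identifies the row $i=0$ with the complex of the full simplex with coefficients in $\Sym^2F$. Thus $E_2^{4,0}=\HH_{n-4}(L;\Sym^2F)$.
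\end{proof}

We apply this to a form of the nine line configurations of Ziegler \cite{Zi} and Yuzvinsky \cite{Yu}.

\begin{proof}[Proof of Theorem \ref{t:comb}]
If $\lambda$ has at most one column, use Corollary \ref{c:exterior}. Suppose then that $\lambda_1\geq2$.

\smallskip\noindent\emph{-- A family of arrangements.}
Let $W$ be the space of polynomials in $z$ of degree at most $2$. Choose six distinct scalars $a_1,a_2,a_3,b_1,b_2,b_3$ such that, for each permutation $\sigma$, the three polynomials $(z-a_i)(z-b_{\sigma i})$ are independent. A general choice will do, since the determinant for $\sigma$ is non-zero when $b_{\sigma i}=a_i$ and the $a_i$ are distinct. For $t\in k$ put $c_i=b_3+t/(b_3-a_i)$ and
$$w_{i1}=(z-a_i)(z-b_1),\quad w_{i2}=(z-a_i)(z-b_2),\quad w_{i3}=(z-a_i)(z-c_i).$$
Each row and each column of this array is dependent; for the third column, note that its entries are monic with value $-t$ at $b_3$. For $t=0$ there are no other dependent triples and no dependent pairs. So the same holds for $t$ in a cofinite set $\Omega\ni0$. For $t\in\Omega$ we get arrangements $A_t$ of rank $6$ as in Lemma \ref{l:sym}, all with the same lattice $L$.

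\smallskip\noindent\emph{-- The symmetric square.}
The row relations span a $3$-dimensional subspace of $V$, and so do the column relations. By Lemma \ref{l:sym}, $\dim\HH_5(L;\Sym^2F)$ is the dimension of their intersection. Let $\sum\alpha_i(z-a_i)=0$ and $\sum\beta_j(z-b_j)=0$ be non-trivial relations; all their coefficients are non-zero. For $t=0$ the intersection contains the matrix $(\alpha_i\beta_j)$.

For $t\neq0$, a matrix $(m_{ij})$ in the intersection has $m_{i1}=v_1\alpha_i$ and $m_{i2}=v_2\alpha_i$ for some scalars $v_1,v_2$. Dividing the $i$-th row relation by $z-a_i$ shows that $v_1(z-b_1)+v_2(z-b_2)$ vanishes at $c_i$. The $c_i$ are distinct, so $v_1=v_2=0$, and the row relations then give $m_{i3}=0$. Thus $\HH_5(L;\Sym^2F)$ is non-zero for $t=0$ and zero for all other $t\in\Omega$.

\smallskip\noindent\emph{-- The general case.}
Let $E$ be a set of size $|\lambda|-2+|\mu|$, and take the product of $A_t$ with the coordinate arrangement in $k^E$. Its lattice consists of pairs $(x,N)$ with $x\in L$ and $N\subseteq E$, and the sheaf in the theorem has value
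$$\Sch_\lambda(x\oplus k^{E\setminus N})\otimes\Sch_\mu(V/x\oplus k^N)$$
there. The torus $(k^\times)^E$ acts on this sheaf, and the part of weight $(1,\ldots,1)$ is a direct summand. On this part the structure maps that change $N$ are zero, because they project away a coordinate which occurs in the second factor. So it splits further as a sum over $N$.

Fix $N$ with $|N|=|\mu|$. The second factor then contributes a constant non-zero space. By Pieri's rule the first contributes a sum of copies of $\Sym^2x$ and $\Lambda^2x$, and $\Sym^2x$ does occur since $\lambda_1\geq2$. Hence the complex of the full simplex for the product arrangement is a direct sum $C'_t\oplus C''_t$, where $C'_t$ is a shift of the complex for $A_t$ and $\Sym^2F$.

The $V_J$ have constant dimension on $\Omega$, so $C''_t$ is the fibre at $t$ of a complex of algebraic vector bundles. By semicontinuity, for all but finitely many $t$, its Betti numbers are at most those of $C''_0$. One Betti number of $C'_t$ is strictly smaller than that of $C'_0$. For such a $t$ the two product arrangements have isomorphic lattices and different Betti numbers.
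\end{proof}

\subsection{The reduced broken circuit complex}

Let $a$ be the first hyperplane. By Lemma \ref{l:cone}, $BC$ is a cone with apex $a$, and its base is the reduced broken circuit complex $\widetilde{BC}$. Everitt and Turner \cite[\S4.4]{ET1} observe that $\widetilde{BC}$ has the same reduced Betti numbers as the natural sheaf, and ask how the two are related.

\begin{proposition}
The projections $x_S\ra V/a$ induce an isomorphism $\redH_*(L\setminus\0;F)\cong\redH_*(\widetilde{BC};V/a)$.
\end{proposition}

\begin{proof}
If $a\in S$ then $x_S\subseteq a$ and the projection is zero. So the projections define a chain map from $C_*(BC;F)$ to the augmented simplicial chain complex of $\widetilde{BC}$ with coefficients in $V/a$. If $S\in\widetilde{BC}$ then $x_S\not\subseteq a$, as otherwise $a=m(x_S)\in S$. So the map is onto. Its kernel has the term $x_S\cap a$ at both $S$ and $S\cup a$, for each $S\in\widetilde{BC}$. It is the mapping cone of an identity map, and so is acyclic.
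\end{proof}

\section{Lusztig's theorem for Weyl functors}\label{s:lusztig}

Now let $k=\mathbb{F}_q$ have characteristic $p$. Let $L(V)$ be the lattice of the arrangement of all hyperplanes in $V$. We write $\Gamma^d$ for the divided power functor and $\Weyl_\lambda$ for the Weyl functor of highest weight $\lambda$, so that $\Weyl_{(d)}=\Gamma^d$ and $\Weyl_{(1^d)}=\Lambda^d$.

\begin{theorem}\label{t:weyl}
Let $\dim V=r$ and let $\lambda$ be a partition of $d\geq1$ with $\ell\leq r$ parts. If $q>(r-\ell)(d-1)$, then $\HH_n(L(V);\Weyl_\lambda F)=0$ for $n\neq r-\ell$, and
$$\dim\HH_{r-\ell}(L(V);\Weyl_\lambda F)=\sum_{j=\ell}^r(-1)^{j-\ell}q^{\binom{r-j}{2}}\binom{r}{j}_{\!q}\dim\Weyl_\lambda(k^j).$$
\end{theorem}

In \S\ref{s:functors} we list the results on functors that we use. In \S\ref{s:linear} we show that vanishing of this kind passes to tensor products. The main step is the case of divided powers in \S\ref{s:divided}, and \S\ref{s:end} completes the proof.

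\subsection{Functors over a finite field}\label{s:functors}

Let $\FF$ be the category of all functors from finite dimensional $k$-spaces to $k$-spaces, and $\mathcal P$ the category of strict polynomial functors. The functors $P_n=k[\Hom(k^n,-)]$ are projective generators of $\FF$, with $\Hom_\FF(P_n,T)=T(k^n)$ and $P_m\otimes P_n=P_{m+n}$. We quote three facts.

\begin{itemize}
\item[(F1)] The simple objects of $\FF$ are the functors underlying the simple strict polynomial functors $\Simp_\nu$, where $\nu$ is a partition with $\nu_j-\nu_{j+1}<q$ for all $j\geq1$ \cite{Ku1,Ku2}. If $\nu$ has at most $n$ parts then $\Simp_\nu(k^n)$ is the simple $GL_n$-module of highest weight $\nu$, and otherwise it is zero.

\item[(F2)] Let $T\in\mathcal P$ be homogeneous of degree $d\leq q$. Then $\Ext^*_\FF(\Gamma^d,T)$ is the colimit over Frobenius twists of $\Ext^*_{\mathcal P}(\Gamma^{d(m)},T^{(m)})$ \cite[Theorem 3.10]{FFSS}. The latter is the graded space $T(E_m)$, where $E_m$ has one basis vector in each of the degrees $0,2,\ldots,2(p^m-1)$ (\cite[Theorem 4.3]{Ch}; see also \cite{To}). Here a vector of weight $(\omega_0,\omega_1,\ldots)$ has degree $\sum2i\omega_i$.

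\item[(F3)] The functor $\Gamma^\lambda=\Gamma^{\lambda_1}\otimes\cdots\otimes\Gamma^{\lambda_\ell}$ maps onto $\Weyl_\lambda$. The kernel has a finite filtration whose quotients are functors $\Weyl_\mu$ with $\mu$ strictly dominating $\lambda$ \cite{AB,Kr}.
\end{itemize}

\subsection{Linear resolutions}\label{s:linear}

For $T\in\FF$ write $\HH_n(V;T)=\HH_n(L(V);TF)$. We compute it with the full simplex on the hyperplanes, so that $GL(V)$ acts on it, naturally in $T$. Call $T$ \emph{$(\ell,s)$-linear} if
$$\HH_n(V;T)=0\quad\text{whenever }n\leq s\text{ and }\dim V>\ell+n.$$
This is a truncated form of the regularity studied for FI- and VI-modules \cite{CE,GL}. The condition is empty for $s=-1$ and weakens as $\ell$ grows. By the long exact sequence in $T$, it is preserved by extensions and by cokernels of injections.

\begin{lemma}\label{l:linear}
\begin{enumerate}
\item $\HH_n(V;P_m)=0$ unless $n=0$ and $\dim V\leq m$.
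\item $T$ is $(\ell,s)$-linear if and only if it has a resolution $X_*$ by direct sums of the $P_m$ in which, for $n\leq s$, the term $X_n$ is a sum of copies of $P_{\ell+n}$. In particular, an $(\ell,0)$-linear functor is generated by its value on $k^\ell$.
\item If $T$ is $(\ell,s)$-linear and $T'$ is $(\ell',s)$-linear, then $T\otimes T'$ is $(\ell+\ell',s)$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $P_mF$ is the sum, over all linear maps $f:k^m\ra V$, of the projective sheaves $R_y$ from the proof of Proposition \ref{p:adapted}, with $R=k$ and $y=\operatorname{im}f$. Such a sheaf has no homology unless $y=V$, when it has homology in degree $0$ only. This gives part 1.

Given a resolution as in part 2, part 1 shows that $\HH_n(V;T)$ is the $n$-th homology of $\HH_0(V;X_*)$. So $T$ is $(\ell,s)$-linear. Conversely let $T$ be $(\ell,s)$-linear with $s\geq0$. If $\dim V>\ell$, then $T(V)$ is spanned by the images of the $T(a)$ for hyperplanes $a$. Spaces of dimension at most $\ell$ are retracts of $k^\ell$. So $T$ is generated by $T(k^\ell)$, and is a quotient of a sum $X_0$ of copies of $P_\ell$. For the kernel $Z$ we have exact sequences
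$$\HH_{n+1}(V;T)\ra\HH_n(V;Z)\ra\HH_n(V;X_0).$$
Thus $Z$ is $(\ell+1,s-1)$-linear, and part 2 follows by induction on $s$. For part 3, tensor the two resolutions.
\end{proof}

\subsection{Divided powers}\label{s:divided}

\begin{proposition}\label{p:gamma}
Let $d,s\geq0$. If $q>(s+1)(d-1)$ then $\Gamma^d$ is $(1,s)$-linear.
\end{proposition}

\begin{proof}
We use induction on $s+d$. As $\Gamma^0=P_0$ we may take $d\geq1$. By induction $\Gamma^d$ is $(1,s-1)$-linear, and $\Gamma^e$ is $(1,s)$-linear for $e<d$. We must show that $N=\HH_s(V;\Gamma^d)$ is zero when $r=\dim V\geq s+2$.

\smallskip\noindent\emph{-- Deleting the hyperplanes that miss a line.}
Let $y$ be a line in $V$ and $D$ the set of hyperplanes not containing it. If $a,b\in D$ are distinct then $(a\cap b)+y$ is a hyperplane outside $D$, so Corollary \ref{c:les} applies. The lattice $L_D$ consists of the subspaces containing $y$. For $a\in D$, the map $z\mapsto z\cap a$ is an isomorphism from $L_D$ to $L_D^a=L(a)$. Since $\HH_{s-1}(a;\Gamma^d)=0$, we get an exact sequence
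$$\bigoplus_{a\in D}\HH_s(a;\Gamma^d)\ra\HH_s(L_D;\Gamma^dF)\ra N\ra0.$$
Fix $a\in D$. Each $z\in L_D$ equals $(z\cap a)\oplus y$, so the middle term is
$$\bigoplus_{i=0}^d\HH_s(a;\Gamma^{d-i})\otimes\Gamma^i(y).$$
The summand $i=0$ is the image of the summand $a$ on the left. The summand $i=d$ is zero by Lemma \ref{l:linear} part 1. We are left with a surjection
\begin{equation}\label{e:onto}
\bigoplus_{i=1}^{d-1}\HH_s(a;\Gamma^{d-i})\otimes\Gamma^i(y)\ra N.
\end{equation}
If $r>s+2$ its source is zero by induction. Thus
\begin{equation}\label{e:large}
\HH_s(V';\Gamma^d)=0\quad\text{whenever }\dim V'>s+2.
\end{equation}

From now on $r=s+2$, and we suppose that $N\neq0$. Then $d\geq2$ by (\ref{e:onto}). If $s=0$, then $N$ is dual to the space of binary forms of degree $d$ vanishing on all $q+1$ lines, which is zero as $d\leq q$. So $s\geq1$, and hence
\begin{equation}\label{e:q}
q>2(d-1)\geq d.
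\end{equation}
For $c\in k^\times$ let $t_c\in GL(V)$ be the identity on $a$ and multiplication by $c$ on $y$. It fixes every element of $L_D$, so it acts on the $i$-th summand of (\ref{e:onto}) as $c^i$. The map (\ref{e:onto}) commutes with $t_c$, being induced by an inclusion of full simplices. We conclude:
\begin{itemize}
\item[$(*)$] for every decomposition $V=a\oplus y$, the characters of $\{t_c\}$ that occur in $N$ have the form $c\mapsto c^i$ with $1\leq i\leq d-1$.
\end{itemize}

\smallskip\noindent\emph{-- A non-zero Ext group.}
By Lemma \ref{l:linear} there is an exact sequence
$$0\ra Z\ra X_{s-1}\ra\cdots\ra X_0\ra\Gamma^d\ra0$$
with $X_n$ a sum of copies of $P_{n+1}$. If $\dim V'>s$ then all $\HH_*(V';X_n)$ vanish, so $\HH_0(V';Z)\cong\HH_s(V';\Gamma^d)$ as $GL(V')$-modules. By (\ref{e:large}), $Z$ is generated by $Z(V)$.

Let $Y$ be the quotient of $Z$ by the subfunctor generated by $Z(k^{r-1})$. Then $Y(k^{r-1})=0$, and $Y$ is generated by the finite dimensional space $Y(V)=\HH_0(V;Z)\cong N$. So $Y$ has a simple quotient $\Simp_\nu$ as in (F1). The module $\Simp_\nu(V)$ is a non-zero quotient of $N$ and $\Simp_\nu(k^{r-1})=0$, so $\nu$ has exactly $r$ parts. In particular $\Hom_\FF(X_{s-1},\Simp_\nu)=0$, and therefore
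\begin{equation}\label{e:ext}
\Ext^s_\FF(\Gamma^d,\Simp_\nu)=\Hom_\FF(Z,\Simp_\nu)\neq0.
\end{equation}

\smallskip\noindent\emph{-- The size of $\nu$.}
By $(*)$, each coordinate of each weight of $\Simp_\nu(V)$ is congruent modulo $q-1$ to one of $1,\ldots,d-1$. So no such coordinate lies in the interval $[d,q-1]$. We claim that $\nu_j\leq d-1$ for all $j$. For $j=r$ this follows from $\nu_r<q$.

Suppose that $\nu_{j+1}\leq d-1$, and expand $\nu_j-\nu_{j+1}=\sum n_ep^e<q$ in base $p$. Restrict $\Simp_\nu(V)$ to the $GL_2$ acting on the coordinates $j$ and $j+1$. The simple module of highest weight $(\nu_j,\nu_{j+1})$ is a composition factor. By Steinberg's tensor product theorem \cite[II.3.17]{Ja}, the first coordinates of its weights are the numbers $\nu_{j+1}+\sum b_ep^e$ with $0\leq b_e\leq n_e$. These lead from $\nu_{j+1}$ to $\nu_j$ in steps of size at most $q/p$. To cross the interval $[d,q-1]$ takes a step of size at least $q-d+1$, which exceeds $q/2$ by (\ref{e:q}). So $\nu_j\leq d-1$, proving the claim.

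It follows that
$$0<|\nu|\leq(s+2)(d-1)<d+(q-1).$$
A scalar $c\in GL(V)$ fixes every subspace, so it acts on $N$ as $c^d$. Hence $|\nu|\equiv d$ modulo $q-1$. Since $d\leq q-1$ by (\ref{e:q}), we get $|\nu|=d$.

\smallskip\noindent\emph{-- The contradiction.}
We may now apply (F2) to $\Simp_\nu$. As $\Simp_\nu(k^{r-1})=0$, every weight of $\Simp_\nu(E_m)$ has at least $r$ non-zero coordinates. So $\Simp_\nu(E_m)$ is zero in degrees below $0+2+\cdots+2(r-1)=r(r-1)$, and in particular in degree $s=r-2$. This contradicts (\ref{e:ext}).
\end{proof}

\subsection{Weyl functors}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:weyl}]
The functor $\Weyl_\lambda$ vanishes on spaces of dimension less than $\ell$, so $C_n(BC;\Weyl_\lambda F)=0$ for $n>r-\ell$. For the lower degrees we may assume that $s=r-\ell-1$ is non-negative. The hypothesis reads $q>(s+1)(d-1)$, so $\Gamma^e$ is $(1,s)$-linear for all $e\leq d$ by Proposition \ref{p:gamma}.

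Let $\mu$ be a partition of $d$ with at most $\ell$ parts. Then $\Gamma^\mu$ is $(\ell,s)$-linear by Lemma \ref{l:linear} part 3. A partition dominating $\mu$ also has at most $\ell$ parts. So (F3) and downward induction on the dominance order show that $\Weyl_\mu$ is $(\ell,s)$-linear. Taking $\mu=\lambda$ gives $\HH_n(V;\Weyl_\lambda)=0$ for $n<r-\ell$.

The remaining dimension is read off from the Euler characteristic of $C_*(BC;\Weyl_\lambda F)$. There are $\binom{r}{j}_q$ subspaces $x$ of dimension $j$, and each is the join of $|\mu(\0,x)|=q^{\binom{r-j}{2}}$ faces of $BC$.
\end{proof}

\begin{remark}
The strict inequality in Theorem \ref{t:weyl} cannot be replaced by a weak one, whatever the value of $q$. For $r=2$ and $\lambda=(q+1)$, the product of the equations of all the lines shows that $\HH_0\neq0$.

There is also a failure for $r=q+1$ and $\lambda=(2)$. In the algebra $\Ext^*_\FF(\Gamma^*,\Lambda^*)$, computed in \cite[Theorem 6.3]{FFSS}, the identity of $\Gamma^1=\Lambda^1$ and the generator of $\Ext^{q-1}_\FF(\Gamma^1,\Lambda^q)$ have non-zero product in $\Ext^{q-1}_\FF(\Gamma^2,\Lambda^{q+1})$. As $\Lambda^{q+1}(k^q)=0$, Lemma \ref{l:linear} shows that $\Gamma^2$ is not $(1,q-1)$-linear. By Proposition \ref{p:gamma} and Corollary \ref{c:range}, the only group that can be responsible is $\HH_{q-1}(k^{q+1};\Gamma^2)$.

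The bound is not optimal for every individual $\lambda$. For a single column, Dupont's theorem (or Corollary \ref{c:exterior}) needs no condition on $q$.
\end{remark}

\end{document}
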